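\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=25mm,bottom=25mm,left=30mm,right=30mm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\proj}{proj}
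\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\slope}{slope}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}

\title{Generic vectors and $g$-vector cones in finite mutation type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the skew-symmetrizable cluster algebras with dense $g$-vector fan, and we prove that a dense fan contains every vector whose coordinates are linearly independent over $\mathbb{Q}$. Its complement therefore lies in countably many hyperplanes and has measure zero. For closed orbifolds with one puncture and for the quiver $X_7$, the same holds inside a half-space. The classification proves the conjecture of Plamondon and Yurikusa on $X_6$ and $X_7$, and it settles the four exceptional non-skew-symmetric diagrams. The proofs rest on tropical $F$-polynomials and on the cone of limit directions of the fan. As an application, finite dimensional Jacobian algebras of non-degenerate potentials on connected mutation-finite quivers, other than wild Kronecker quivers, are $\tau$-tilting tame, and we count the connected components of their exchange graphs.
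\end{abstract}

\keywords{cluster algebra, $g$-vector fan, finite mutation type, $F$-polynomial, $\tau$-tilting theory}
\maketitle

\section{Introduction}

The $g$-vectors of a cluster algebra \cite{FZ02,FZ07} span a simplicial fan, which also occurs in scattering diagrams \cite{GHKK} and in $\tau$-tilting theory \cite{AIR}. For a skew-symmetrizable integer $n\times n$ matrix $B=(b_{ij})$, let $\cF(B)\subseteq\bR^n$ be the union of the $g$-vector cones of all clusters. This paper is about the size of $\cF(B)$.

If $\cF(B)$ is dense, then $B$ is mutation-finite \cite[Theorem 2.27]{Y21}. The mutation-finite matrices were classified in \cite{FeST1,FeST2,FeST3}, and the following is known about their fans. Throughout, marked surfaces are counted among orbifolds.

\begin{theorem}\label{known}
Let $B$ be connected.
\begin{itemize}
\item[(1)] \cite[Theorem 10.6]{Re}, \cite[Corollaries 1.3 and 4.9]{RS} If $B$ is of finite or affine type, then $\cF(B)$ is dense.
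\item[(2)] \cite[Theorem 1.2]{Y20}, \cite[Theorem 1.1]{Y23} If $B$ comes from a triangulated weighted orbifold, then $\cF(B)$ is dense, unless the orbifold has empty boundary and exactly one puncture. In that case its closure is a half-space.
\item[(3)] \cite[Corollary 1.2]{PY} If $B$ is of type $E_6^{(1,1)}$, $E_7^{(1,1)}$ or $E_8^{(1,1)}$, then $\cF(B)$ is dense.
\end{itemize}
\end{theorem}

In rank at least three this leaves six mutation classes of diagrams:
\[
X_6,\quad X_7,\quad G_2^{(*,+)},\quad G_2^{(*,*)},\quad F_4^{(*,+)},\quad F_4^{(*,*)}.
\]
Plamondon and Yurikusa conjectured that the fan of $X_6$ is dense and that the closure of the fan of $X_7$ is a half-space \cite[Conjecture 1.3]{PY}; see also \cite{Y21,HY}. Seven \cite{Se} had shown that the latter fan is contained in a half-space. Theorem \ref{known} also leaves open how large the complement of a dense fan can be, since a dense union of cones may miss a set of positive measure.

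Our first aim is to answer both questions. We call a vector of $\bR^n$ \emph{generic} if its coordinates are linearly independent over $\bQ$. We say that a connected matrix $B$ is \emph{wild of rank two} if $n=2$ and $|b_{12}b_{21}|\ge5$. We say that it is of \emph{closed type} if $n\ge3$ and its diagram either is mutation equivalent to $X_7$ or comes from a triangulated orbifold with empty boundary and exactly one puncture.

\begin{theorem}\label{main}
Let $B$ be a connected skew-symmetrizable $n\times n$ matrix.
\begin{itemize}
\item[(1)] Suppose that $B$ is mutation-finite, and is neither wild of rank two nor of closed type. Then every generic vector of $\bR^n$ lies in the interior of a $g$-vector cone. In particular, $\cF(B)$ is dense and its complement has measure zero.
\item[(2)] Suppose that $B$ is of closed type. Then there is $w\in\bZ_{>0}^n$ such that
\[
\overline{\cF(B)}=\overline{\cF(-B)}=\{\theta\in\bR^n\mid w\cdot\theta\ge0\}.
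\]
Every generic vector of this half-space lies in the interior of a $g$-vector cone of $B$, and in the interior of one of $-B$.
\item[(3)] In all other cases, the complement of $\cF(B)\cup(-\cF(-B))$ has non-empty interior.
\end{itemize}
\end{theorem}

Thus the conjecture of Plamondon and Yurikusa holds. In case (1), the complement of the fan lies in the union of the rational hyperplanes, and it has Hausdorff dimension exactly $n-1$ unless $B$ is of finite type (Corollary \ref{equiv}). Part (3) is essentially contained in \cite{PY,Y21} and is included for completeness. In affine type the complement is known explicitly \cite{RS}. For surfaces, the assertion on generic vectors can presumably also be extracted from the structure of real laminations (compare \cite{FG}); our passage from density to generic vectors uses no geometric model.

The second aim concerns representation theory. Br\"ustle, Smith and Treffinger \cite{BST} call a finite dimensional algebra \emph{$\tau$-tilting tame} if the closure of the union of its walls has measure zero, and they conjecture that tame algebras have this property. It is conjectured in \cite[Section 1]{PY} that the property is equivalent to density of the $g$-vector fan of the algebra. We establish it for the following Jacobian algebras.

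\begin{theorem}\label{jac}
Let $Q$ be a connected mutation-finite quiver which is not a Kronecker quiver with three or more arrows. Let $W$ be a non-degenerate potential over $\mathbb{C}$ such that the Jacobian algebra $J=J(Q,W)$ is finite dimensional. Then every generic vector of $K_0(\proj J)\otimes_{\bZ}\bR\simeq\bR^n$ lies in the interior of the cone of a $\tau$-tilting pair that is obtained from $(J,0)$ or $(0,J)$ by mutations. In particular, $J$ is $\tau$-tilting tame.
\end{theorem}

\begin{corollary}\label{connect}
In Theorem \ref{jac}, the exchange graph of $\tau$-tilting pairs of $J$ has exactly two connected components if $Q$ is of closed type, and is connected otherwise. The same holds for cluster tilting objects in the cluster category of $(Q,W)$.
\end{corollary}

For surfaces, Corollary \ref{connect} is \cite[Corollary 1.4]{Y20}. The cases that our theorem adds to the known ones are $X_6$ and $X_7$.

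The proofs in \cite{Y20,Y23,PY} approximate lattice points by Dehn twists or by their algebraic analogue. This needs a surface model or a tame algebra, and neither is available for $X_6$ and $X_7$. We study the boundary of $\overline{\cF(B)}$ instead. If $\theta=\sum_ia_ig_i$ with $a_i\ge0$, where $g_1,\dots,g_n$ are the $g$-vectors of a cluster, we call $m(\theta):=\sum_ia_i$ the \emph{mass} of $\theta$. The \emph{limit cone} of $B$ is
\[
\cL(B):=\Bigl\{\lim_{\nu\to\infty}\theta_\nu \Bigm| (\theta_\nu)\text{ is a convergent sequence in }\cF(B)\text{ with }m(\theta_\nu)\to0\Bigr\}.
\]
Theorem \ref{main} is deduced from the following result.

\begin{theorem}\label{limit}
Let $B$ be a skew-symmetrizable matrix.
\begin{itemize}
\item[(1)] Assume that $\cF(B')$ is dense for every proper principal submatrix $B'$ of every matrix mutation equivalent to $B$. Then the boundary of $\overline{\cF(B)}$ is contained in $\cL(B)$. Moreover, every generic vector of $\overline{\cF(B)}\setminus\cL(B)$ lies in the interior of a $g$-vector cone.
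\item[(2)] If $\cF(B)$ is dense, then every generic vector lies in the interior of a $g$-vector cone.
\end{itemize}
\end{theorem}

Section \ref{seclimit} develops the required properties of tropical $F$-polynomials and proves Theorem \ref{limit}. In Section \ref{secfin} we locate the limit cone for the exceptional types, by means of a grading for $X_6$ and $X_7$ and by means of weighted projective lines for the other four, and we prove Theorem \ref{main}. Section \ref{secrep} contains the proofs of Theorem \ref{jac} and Corollary \ref{connect}.

\section{Limit cones of $g$-vector fans}\label{seclimit}

\subsection{Tropical points and $g$-vector cones}

Fix $B$ and a diagonal matrix $D$ with positive integer diagonal entries $d_1,\dots,d_n$ such that $DB$ is skew-symmetric. We write $[n]=\{1,\dots,n\}$, $[a]_+=\max(a,0)$ and $\langle x,u\rangle=\sum_id_ix_iu_i$. The standard basis of $\bR^n$ is $e_1,\dots,e_n$, and $\|\cdot\|$ is the maximum norm.

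Let $\bT$ be the $n$-regular tree with edges labelled by $[n]$ and root $t_0$. Attach matrices $B^t=(b^t_{ij})$ to its vertices so that $B^{t_0}=B$ and so that, whenever $s$ and $s'$ are joined by an edge labelled $k$,
\[
b^{s'}_{ij}=\begin{cases}-b^s_{ij}&\text{if }k\in\{i,j\},\\ b^s_{ij}+[b^s_{ik}]_+[b^s_{kj}]_+-[-b^s_{ik}]_+[-b^s_{kj}]_+&\text{otherwise.}\end{cases}
\]
A \emph{tropical point} of $B$ is a family $\theta=(\theta^t)_{t\in\bT}$ of vectors in $\bR^n$ such that, along each such edge,
\begin{equation}\label{mut}
\theta^{s'}_k=-\theta^s_k,\qquad \theta^{s'}_i=\theta^s_i+[b^s_{ik}]_+[\theta^s_k]_+-[-b^s_{ik}]_+[-\theta^s_k]_+\quad(i\ne k).
\end{equation}
Let $\cT$ be the set of tropical points. Each \emph{chart} $\theta\mapsto\theta^s$ is a bijection $\cT\to\bR^n$, and we identify $\cT$ with $\bR^n$ by the chart $t_0$. A change of chart is a piecewise linear homeomorphism with finitely many pieces, each given by a matrix in $GL_n(\bZ)$. Hence it is Lipschitz and preserves generic vectors. The map $\theta\mapsto-\theta$ identifies the tropical points of $B$ with those of $-B$.

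Let $g_{i;t}$ be the tropical point with $g_{i;t}^t=e_i$, and let $G^s_t$ be the matrix with columns $g^s_{1;t},\dots,g^s_{n;t}$. We set
\[
C^\pm_t:=\{\theta\in\cT\mid\pm\theta^t\in\bR^n_{\ge0}\},\qquad\cF^\pm:=\bigcup_{t\in\bT}C^\pm_t.
\]
For $I\subseteq[n]$ and $s\in\bT$, let $B^s_I$ be the principal submatrix of $B^s$ indexed by $I$. Let $\bT^s_I$ be the subtree of vertices joined to $s$ by edges with labels in $I$. For $\theta\in\cT$, the vectors $(\theta^t_i)_{i\in I}$ with $t\in\bT^s_I$ form a tropical point $\pi_I\theta$ of $B^s_I$.

We use the following facts. A vector is \emph{sign-coherent} if its entries are all non-negative or all non-positive.

\begin{theorem}\label{facts}
Let $s,t\in\bT$ and $I\subseteq[n]$.
\begin{itemize}
\item[(1)] \cite{FZ07,NZ,GHKK} In the cluster algebra with principal coefficients at $s$, the $i$-th cluster variable at $t$ has $g$-vector $g^s_{i;t}$, and it is determined by this vector. The matrix $G^s_t$ lies in $GL_n(\bZ)$, and every row of $G^s_t$ and of $(G^s_t)^{-1}$ is sign-coherent. We have $\theta^s=G^s_t\theta^t$ for $\theta\in C^+_t$. In every chart, the cones $C^+_t$ are the maximal cones of a simplicial fan, and each of their facets lies in exactly two of them.
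\item[(2)] \cite{FZ07,GHKK} The $F$-polynomial $F^s_{i;t}$ of this cluster variable has non-negative coefficients and constant term $1$. One of its monomials, $y^{f^s_{i;t}}$, is divisible by all the others.
\item[(3)] \cite[Theorem 2.8]{FuG} The $g$-vector with the same indices for $-B$ is $g^s_{i;t}+B^sf^s_{i;t}$.
\item[(4)] \cite{CL} If $C^+_t$ contains $g_{j;s}$ for all $j\notin I$, then $C^+_t=C^+_{t'}$ for some $t'\in\bT^s_I$.
\item[(5)] \cite[Theorem 4.8]{CL} We have $\pi_I(\cF^+)\subseteq\cF(B^s_I)$.
\end{itemize}
\end{theorem}

Part (4) is the connectedness of the seeds containing a given set of cluster variables. Part (5) is the enough $g$-pairs property; see also \cite[Theorem 33]{Mu}. By (1), we have $\cF^+=\cF(B)$ and $\cF^-=-\cF(-B)$, and $m(\theta)=\sum_i\theta^t_i$ for $\theta\in C^+_t$. The mass, the limit cone $\cL=\cL(B)$ and the density of $\cF^+$ do not depend on the chart. For $n=0$ we regard $\cF(B)=\bR^0$ as dense.

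The next two lemmas are standard.

\begin{lemma}\label{red}
If $\cF^+$ meets the interior of some $C^-_s$, then $\cF^+=\cF^-$.
\end{lemma}

\begin{proof}
Suppose that $C^+_t$ meets the interior of $C^-_s$, and put $G=G^s_t$. Each row of $G$ has a negative entry, so $G\le0$ entrywise. The rows of $G^{-1}$ are sign-coherent and $G^{-1}G$ is the identity, so $G^{-1}\le0$. Hence $C^+_t=C^-_s$.

Let $s'$ be joined to $s$ by an edge labelled $k$. In the chart $s$, consider the point $z$ with $z_k=0$ and $z_i=-1$ for $i\ne k$. By \eqref{mut}, $C^-_{s'}$ contains a neighborhood of $z$ in the half-space $\theta_k\ge0$. So does the other maximal cone of the fan along the facet $\theta_k=0$ of $C^+_t$. Thus $\cF^+$ meets the interior of $C^-_{s'}$, and induction along $\bT$ gives $\cF^-\subseteq\cF^+$. The same argument for $-B$ gives the other inclusion.
\end{proof}

\begin{lemma}\label{basic}
\begin{itemize}
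\item[(1)] If $|b^s_{ij}b^s_{ji}|\ge5$ for some $s,i,j$, then the complement of $\cF^+\cup\cF^-$ has non-empty interior.
\item[(2)] If $\cF^+$ is dense, then $\cF^+=\cF^-$, every $\cF(B^s_I)$ is dense, and $B$ is mutation-finite.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Put $I=\{i,j\}$. The fan of $B^s_I$ contains the negative quadrant and misses a non-empty open cone \cite[Example 1.15]{GHKK}. By Lemma \ref{red}, this cone also misses $-\cF(-B^s_I)$. By Theorem \ref{facts}(5) for $B$ and $-B$, its preimage under $\pi_I$ misses $\cF^+\cup\cF^-$.

(2) The first two assertions follow from Lemma \ref{red} and Theorem \ref{facts}(5). By (1), all entries of all $B^s$ have absolute value at most $4$.
\end{proof}

\subsection{Tropical $F$-polynomials}

Let $\theta\in C^+_t$ and $a=\theta^t$. We define
\[
P^s(\theta):=\sum_ia_i\operatorname{Newt}(F^s_{i;t}),\qquad f^s(\theta):=\sum_ia_if^s_{i;t},
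\]
where the first sum is a Minkowski sum of Newton polytopes. By Theorem \ref{facts}(1), neither depends on the choice of $t$. By Theorem \ref{facts}(2), the polytope $P^s(\theta)$ contains $0$ and $f^s(\theta)$, and $0\le u\le f^s(\theta)$ for all $u\in P^s(\theta)$. For $\theta\in\cF^+$ and $\eta\in\cT$ we set
\[
E^s(\theta,\eta):=\max_{u\in P^s(\theta)}\langle\eta^s,u\rangle.
\]
This is continuous in $\eta$, and
\begin{equation}\label{vanish}
E^s(\theta,\eta)\ge0,\qquad\text{with equality if }\theta\in C^+_s\text{ or }\eta\in C^-_s.
\end{equation}
The function $E^s$ is a real version of the partial $F$-invariant of Cao \cite{C}. Its mutation rule is known from \cite[Theorem 7.1]{DWZ} and \cite{C}. We include a short proof in our conventions.

\begin{lemma}\label{cocycle}
Let $s$ and $s'$ be joined by an edge labelled $k$. For $\theta\in\cF^+$ and $\eta\in\cT$,
\begin{equation}\label{coc}
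E^{s'}(\theta,\eta)-E^s(\theta,\eta)=d_k\bigl([\theta^s_k]_+[-\eta^s_k]_+-[-\theta^s_k]_+[\eta^s_k]_+\bigr).
\end{equation}
Consequently, for $\theta,\eta\in\cF^+$, the sum $E^s(\theta,\eta)+E^s(\eta,\theta)$ is independent of $s$.
\end{lemma}

\begin{proof}
By sign-coherence, both sides of \eqref{coc} are linear in $\theta$ on each $C^+_t$. Both are continuous and positively homogeneous in $\eta$. So we may assume that $\theta=g_{i;t}$ and that $\eta$ is integral.

For each $r\in\bT$, enlarge $B^r$ by an index $0$, setting $b^r_{l0}=\eta^r_l$ and $b^r_{0l}=-d_l\eta^r_l$. The enlarged matrices $\hat B^r$ are skew-symmetrizable with $d_0=1$. By \eqref{mut}, they are related by mutations in the directions $1,\dots,n$.

In the cluster algebra of $\hat B^r$ with principal coefficients, treat $x_0$ as a coefficient. The separation formula \cite[Corollary 6.3]{FZ07} writes the $i$-th cluster variable at $t$ as
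\[
x^{g^r_{i;t}}\,F^r_{i;t}(\hat y)\,x_0^{-c},\qquad c=\min_{u\in P^r(\theta)}\sum_lb^r_{0l}u_l.
\]
The elements $\hat y_l$ have degree zero. So the $0$-th entry of the $g$-vector of this variable is $-c=E^r(\theta,\eta)$, and its other entries form $\theta^r$. By Theorem \ref{facts}(1), these $g$-vectors satisfy \eqref{mut} for the matrices $\hat B^r$. The $0$-th coordinate of that rule is \eqref{coc}.

The last assertion holds because the right side of \eqref{coc} is antisymmetric in $\theta$ and $\eta$.
\end{proof}

Part (1) of the next lemma is a simple instance of the reciprocity for tropical theta functions studied in \cite{CMMM}.

\begin{lemma}\label{lip}
Assume that $\cF^+$ is dense.
\begin{itemize}
\item[(1)] For $s\in\bT$ and $\eta\in\cF^+$, there is a polytope $P'\subseteq\bR^n_{\ge0}$ such that
\[
E^s(\theta,\eta)=\max_{u\in P'}\langle-\theta^s,u\rangle\qquad\text{for all }\theta\in\cF^+.
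\]
If $\eta$ is integral, then $P'$ has integral vertices.
\item[(2)] There is a constant $K$ such that, for all $s\in\bT$, $\theta,\zeta\in\cF^+$ and $\eta\in\cT$,
\[
|E^s(\theta,\eta)-E^s(\zeta,\eta)|\le K\,\|\theta^s-\zeta^s\|\,\|\eta^s\|.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(1) We have $\eta\in\cF^-$ by Lemma \ref{basic}, so $-\eta\in\cF(-B)$. Let $P'$ be the polytope $P^s(-\eta)$ formed for $-B$. The claim is that $E^s(\theta,\eta)=E^s_{-B}(-\eta,-\theta)$. By \eqref{coc} for $B$ and for $-B$, the two sides change by the same amount along each edge of $\bT$. By \eqref{vanish}, both vanish at a vertex $t$ with $\theta\in C^+_t$.

(2) Let $\pm\one$ denote the tropical points with coordinates $\pm(1,\dots,1)$ in the chart $s$. Both lie in $\cF^+=\cF^-$. Let $\eta\in\cF^+$. By (1), the function $E^s(-,\eta)$ is Lipschitz with constant
\[
\max_{u\in P'}\langle\one,u\rangle=E^s(-\one,\eta)\le E^s(-\one,\one)\,\|\eta^s\|.
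\]
The number $E^s(-\one,\one)$ depends only on $B^s$ and $D$. By Lemma \ref{basic}(2) it takes finitely many values; let $K$ be the largest. This proves the inequality for $\eta\in\cF^+$, and it extends to all $\eta$ by continuity.
\end{proof}

The next proposition is the source of all our statements on generic vectors. The idea is that a non-negative piecewise quadratic function vanishes on $\cL$.

\begin{proposition}\label{thin}
If $n\ge1$ and $\cF^+$ is dense, then $\cL$ contains no generic vector.
\end{proposition}

\begin{proof}
We work in the chart $s=t_0$ and write $f=f^s$. For $\theta\in\cF^+$ we have $d_if(\theta)_i=E^s(\theta,e_i)$. By Lemma \ref{lip}(1), $f$ extends to a map $\bR^n\to\bR^n$ each of whose components is a maximum of finitely many rational linear forms. Define a continuous function on $\bR^n$ by
\[
q(\theta):=-\langle\theta,f(\theta)\rangle.
\]

First, let $\theta,\eta\in C^+_t$. The sum $E^s(\theta,\eta)+E^s(\eta,\theta)$ equals its value at $t$, which is zero. Hence $E^s(\theta,\eta)=0$. Since $f(\theta)\in P^s(\theta)$, we obtain
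\begin{equation}\label{neg}
\langle\eta,f(\theta)\rangle\le0\qquad(\theta,\eta\in C^+_t).
\end{equation}
In particular $q\ge0$ on $\cF^+$, and by density on all of $\bR^n$.

Second, we show that
\begin{equation}\label{qbound}
q(\theta)\le K\,m(\theta)^2\qquad(\theta\in\cF^+).
\end{equation}
Let $\theta\in C^+_t$, and let $\eta$ be the tropical point with $\eta^t=-\theta^t$. Then $\eta\in\cF^-=\cF^+$. By Theorem \ref{facts}(3), $\eta^s=-\theta^s-Bf(\theta)$. Since $DB$ is skew-symmetric, $\langle\eta^s,f(\theta)\rangle=q(\theta)$. Therefore
\[
q(\theta)\le E^s(\theta,\eta)\le E^s(\theta,\eta)+E^s(\eta,\theta)=E^t(\theta,\eta)+E^t(\eta,\theta)=E^t(\eta,\theta)\le K\|\theta^t\|^2,
\]
where the last step is Lemma \ref{lip}(2) with $\zeta=0$. This proves \eqref{qbound}. It follows that $q$ vanishes on $\cL$.

Finally, suppose that $\theta_0\in\cL$ is generic. Distinct rational linear forms take distinct values at $\theta_0$. So on an open neighborhood $O$ of $\theta_0$, the map $f$ is given by a rational matrix $A$. The function $q$ has a minimum at $\theta_0$, so its gradient vanishes there:
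\[
(DA+A^{\mathsf T}D)\theta_0=0.
\]
As $\theta_0$ is generic, $DA+A^{\mathsf T}D=0$. Hence $q=0$ on $O$.

Let $C^+_t$ be a cone meeting $O$, with generators $g_i=g_{i;t}$. On $C^+_t$ we have
\[
q\Bigl(\sum_ia_ig_i\Bigr)=-\sum_{i,j}a_ia_j\langle g_i,f(g_j)\rangle.
\]
This polynomial vanishes on a non-empty open set, so it vanishes identically. By \eqref{neg}, all $\langle g_i,f(g_j)\rangle$ are zero. The $g_i$ form a basis, so $f(g_j)=0$ and $E^s(g_j,-)=0$ for every $j$. Now \eqref{coc} with $\eta^s=e_k$ gives
\[
0\le E^{s'}(g_j,\eta)=-d_k[-(g_j)_k]_+ .
\]
Thus every $g_j$ has non-negative coordinates, and $C^+_t\subseteq C^+_s$. By density, $O\subseteq C^+_s$. So on $O$ the mass is the sum of the coordinates, and it is bounded away from zero near $\theta_0$. This contradicts $\theta_0\in\cL$.
\end{proof}

\subsection{Proof of Theorem \ref{limit}}

We first describe how a point outside $\cL$ is approximated.

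\begin{lemma}\label{subseq}
Let $\theta\in\overline{\cF^+}\setminus\cL$. Then there are $s\in\bT$, a proper subset $I\subsetneq[n]$, vertices $t_\nu\in\bT^s_I$ and points $\theta_\nu\in C^+_{t_\nu}$ converging to $\theta$ with the following property. The $i$-th coordinate of $\theta_\nu$ in the chart $t_\nu$ tends to $0$ if $i\in I$, and to a positive number if $i\notin I$.
\end{lemma}

\begin{proof}
Take points $\theta_\nu=\sum_ia_{i,\nu}g_{i;r_\nu}\in C^+_{r_\nu}$ converging to $\theta$. By sign-coherence, the $\ell^1$-norms in the chart $t_0$ satisfy
\[
\|\theta_\nu\|_1=\sum_ia_{i,\nu}\|g_{i;r_\nu}\|_1,
\]
and $\|g_{i;r_\nu}\|_1\ge1$. So after passing to a subsequence, each $a_{i,\nu}$ converges to some $a_i\ge0$. Let $I=\{i\mid a_i=0\}$. This is a proper subset, because $\theta\notin\cL$.

For $j\notin I$ the integer vectors $g_{j;r_\nu}$ are bounded, so we may assume that they do not depend on $\nu$. Put $s=r_1$. Theorem \ref{facts}(4) gives $t_\nu\in\bT^s_I$ with $C^+_{t_\nu}=C^+_{r_\nu}$. For $j\notin I$ we have $g_{j;t_\nu}=g_{j;s}=g_{j;r_\nu}$, so the $j$-th coordinate of $\theta_\nu$ in the chart $t_\nu$ is $a_{j,\nu}$. The remaining coordinates are a permutation of the $a_{i,\nu}$ with $i\in I$.
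\end{proof}

The open set $\{h>0\}$ in the following proof is a combinatorial counterpart of the neighborhoods that Asai \cite{As} attaches to presilting complexes.

\begin{proof}[Proof of Theorem \ref{limit}]
(1) Let $\theta\in\overline{\cF^+}\setminus\cL$, and take $s$, $I$, $t_\nu$, $\theta_\nu$ as in Lemma \ref{subseq}.

We first show that $\theta$ is an interior point of $\overline{\cF^+}$. Choose $j\notin I$, and put $I'=[n]\setminus\{j\}$, $B'=B^s_{I'}$ and $\pi=\pi_{I'}$. By assumption $\cF(B')$ is dense. The vectors
\[
\eta^t:=(b^t_{ij}/d_j)_{i\in I'}\qquad(t\in\bT^s_{I'})
\]
form a tropical point $\eta$ of $B'$, and $b^t_{jk}=-d_k\eta^t_k$ for $k\in I'$. Let $E$ denote the pairing for $B'$. By Lemma \ref{lip}(2), $E^s(-,\eta)$ extends from $\cF(B')$ to a continuous function $\varphi$ on all tropical points of $B'$. Define a continuous function on $\cT$ by
\[
h(\xi):=\xi^s_j-\varphi(\pi\xi).
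\]

Suppose that $\pi\xi\in\cF(B')$. By \eqref{mut} and \eqref{coc}, the numbers $\xi^t_j$ and $E^t(\pi\xi,\eta)$ change by the same amount along each edge of $\bT^s_{I'}$. Hence \eqref{vanish} gives
\begin{equation}\label{hval}
h(\xi)=\xi^t_j\qquad\text{whenever }t\in\bT^s_{I'}\text{ and }\xi^t_i\ge0\text{ for all }i\in I'.
\end{equation}
Applying this to $\theta_\nu$ and $t_\nu$, we get $h(\theta)=\lim h(\theta_\nu)>0$. It also follows from \eqref{hval} that every $\xi$ with $h(\xi)>0$ and $\pi\xi\in\cF(B')$ belongs to $\cF^+$. Such points are dense in the open set $\{h>0\}$. So this set is a neighborhood of $\theta$ contained in $\overline{\cF^+}$.

Now assume that $\theta$ is generic. The points $\pi_I\theta_\nu$ lie in $\cF(B^s_I)$ and their masses tend to zero, so $\pi_I\theta\in\cL(B^s_I)$. If $I$ were non-empty, then $\pi_I\theta$ would be generic, contradicting Proposition \ref{thin} for $B^s_I$. Hence $I=\emptyset$, all $\theta_\nu$ lie in $C^+_s$, and so does $\theta$. No coordinate of the generic vector $\theta^s$ is zero, so $\theta$ is an interior point of $C^+_s$.

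(2) By Lemma \ref{basic}(2), the assumption of (1) holds. By Proposition \ref{thin}, every generic vector lies in $\overline{\cF^+}\setminus\cL$.
\end{proof}

We will use the first assertion of Theorem \ref{limit}(1) in the following form.

\begin{corollary}\label{clopen}
Under the assumption of Theorem \ref{limit}(1), a connected subset of $\cT\setminus\cL$ that meets $\cF^+$ is contained in $\overline{\cF^+}$. \qed
\end{corollary}

\subsection{Example of Proposition \ref{thin}}

Let $n=2$, $b_{12}=-b_{21}=b\ge2$ and $d_1=d_2=1$. Mutating alternately, starting in direction $1$, gives the $g$-vectors $(-1,b)$, $(-b,b^2-1),\dots$, with $f=(1,0)$, $(b,1),\dots$. On the cones spanned by consecutive vectors of this sequence,
\[
f(\theta)=(-\theta_1,-b\theta_1-\theta_2),\qquad q(\theta)=\theta_1^2+b\theta_1\theta_2+\theta_2^2.
\]
For $b=2$ this form is a square, and $\cL$ is the rational ray through $(-1,1)$. For $b\ge3$ the form changes sign, and $\cL$ consists of two irrational rays. So the density assumption in Proposition \ref{thin} cannot be dropped.

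\section{Cluster algebras of finite mutation type}\label{secfin}

\subsection{Diagrams and the classification}

The \emph{diagram} of $B$ has vertex set $[n]$ and an arrow $i\to j$ of weight $|b_{ij}b_{ji}|$ whenever $b_{ij}>0$. The diagram of a mutation of $B$ depends only on the diagram of $B$ \cite{FZ03}.

\begin{theorem}\cite{FeST1,FeST2,FeST3}\label{class}
Let $B$ be connected and mutation-finite with $n\ge3$. Then $|b^t_{ij}b^t_{ji}|\le4$ for all $t,i,j$. Moreover, the diagram of $B$ is of finite or affine type, or comes from a triangulated orbifold, or is mutation equivalent to one of
\[
E_6^{(1,1)},\ E_7^{(1,1)},\ E_8^{(1,1)},\ X_6,\ X_7,\ G_2^{(*,+)},\ G_2^{(*,*)},\ F_4^{(*,+)},\ F_4^{(*,*)}.
\]
\end{theorem}

The following rescaling argument (compare \cite{Re}) lets us choose one convenient matrix for each diagram.

\begin{lemma}\label{rescale}
Let $B$ and $B'$ be connected matrices with the same diagram. Then there is a diagonal matrix $S$ with positive rational diagonal entries such that $B'^t=SB^tS^{-1}$ for all $t$, and $\cF(\pm B')=S\cF(\pm B)$.
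\end{lemma}

\begin{proof}
The matrix $D^{1/2}BD^{-1/2}$ has entries $\operatorname{sgn}(b_{ij})\sqrt{|b_{ij}b_{ji}|}$, so it depends only on the diagram. Hence $B'=SBS^{-1}$ for a diagonal matrix $S$ with positive diagonal entries $\sigma_i$. If $b_{ij}\ne0$, then $\sigma_i/\sigma_j=b'_{ij}/b_{ij}$ is rational. By connectedness, a multiple of $S$ is rational. Conjugation by $S$ commutes with matrix mutation, and $\theta\mapsto S\theta$ intertwines the rules \eqref{mut}.
\end{proof}

\subsection{Positive gradings and the types $X_6$ and $X_7$}

\begin{definition}
A \emph{bounded positive grading} of $B$ is a bounded family of vectors $w^t\in\bZ^n_{>0}$, $t\in\bT$, such that, whenever $s$ and $s'$ are joined by an edge labelled $k$, we have $w^{s'}_i=w^s_i$ for $i\ne k$ and
\begin{equation}\label{grading}
w^s_k+w^{s'}_k=\sum_iw^s_i[b^s_{ik}]_+=\sum_iw^s_i[-b^s_{ik}]_+.
\end{equation}
\end{definition}

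It follows from \eqref{mut} and \eqref{grading} that $w^t\cdot\theta^t$ is independent of $t$ for every $\theta\in\cT$. The same family is a bounded positive grading of $-B$. In the situation of Lemma \ref{rescale}, a fixed integer multiple of $S^{-1}w^t$ is a bounded positive grading of $B'$.

\begin{theorem}\label{graded}
Let $B$ be connected with a bounded positive grading $(w^t)$.
\begin{itemize}
\item[(1)] The set $\cF(B^s_I)$ is dense for every $s\in\bT$ and every proper subset $I\subsetneq[n]$.
\item[(2)] We have $\overline{\cF^\pm}=\{\theta\mid\pm w^{t_0}\cdot\theta\ge0\}$, and $\cL$ is contained in the hyperplane $w^{t_0}\cdot\theta=0$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $M$ be an upper bound for all $w^t_i$. Fix $s\in\bT$ and a non-empty subset $I\subseteq[n]$, possibly $I=[n]$. By induction on $|I|$, we may assume that (1) holds for all smaller subsets and all vertices. By Lemma \ref{basic}(2), it then holds for $-B$ and these subsets as well.

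Write $\cF^\pm_I$ and $\cL_I$ for the sets attached to $B^s_I$. For $r\in\bT^s_I$ and a tropical point $\eta$ of $B^s_I$, put
\[
\omega^r(\eta):=\sum_{i\in I}w^r_i\eta^r_i.
\]
We claim that
\begin{equation}\label{omega}
\omega^r(\eta)\le M\,m(\eta)\qquad(\eta\in\cF^+_I).
\end{equation}
Choose $t\in\bT^s_I$ with $\eta^t\ge0$. Let $\theta$ be the tropical point of $B$ such that $\theta^t$ is $\eta^t$ extended by zeros. Then $\theta\in C^+_t$ and $\pi_I\theta=\eta$. For $j\notin I$, the $j$-th column of $G^r_t$ is $e_j$. So its $j$-th row is non-negative, and $\theta^r_j\ge0$. Hence
\[
\omega^r(\eta)\le w^r\cdot\theta^r=w^t\cdot\theta^t\le M\,m(\eta),
\]
which proves \eqref{omega}.

By \eqref{omega}, the set $\{\omega^r>0\}$ avoids $\cL_I$. In the chart $r$ it is an open half-space, so it is connected and meets $\cF^+_I$. We apply Corollary \ref{clopen} to $B^s_I$, and then argue in the same way for $-B$. This gives
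\begin{equation}\label{halves}
\{\omega^r\ge0\}\subseteq\overline{\cF^+_I},\qquad\{\omega^r\le0\}\subseteq\overline{\cF^-_I}\qquad\text{for all }r\in\bT^s_I.
\end{equation}

If $I=[n]$, then $\omega^r$ does not depend on $r$, so it is non-negative on $\cF^+$ and non-positive on $\cF^-$. Together with \eqref{omega} and \eqref{halves}, this proves (2).

If $I$ is proper and $|I|=1$, then $\cF^+_I=\bR$. It remains to treat a proper subset $I$ with $|I|\ge2$. Since $B$ is connected, $b^s_{lk}\ne0$ for some $k\in I$ and $l\notin I$. Let $s'$ be joined to $s$ by the edge labelled $k$. Take any tropical point $\theta$ of $B$ and put $\eta=\pi_I\theta$. The equality $w^s\cdot\theta^s=w^{s'}\cdot\theta^{s'}$ and \eqref{mut} give
\[
\omega^s(\eta)-\omega^{s'}(\eta)=\sum_{j\notin I}w^s_j\bigl([b^s_{jk}]_+[\eta^s_k]_+-[-b^s_{jk}]_+[-\eta^s_k]_+\bigr).
\]
As $|I|\ge2$, we can choose $\eta$ with $\omega^s(\eta)=0$ and $b^s_{lk}\eta^s_k>0$. Then all terms of the sum have the same weak sign and the term $j=l$ is non-zero, so $\omega^{s'}(\eta)\ne0$.

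Perturbing $\eta$, we find a non-empty open set $O$ on which $\omega^s$ and $\omega^{s'}$ have opposite signs. By \eqref{halves}, $O\subseteq\overline{\cF^+_I}\cap\overline{\cF^-_I}$. So $O$ meets the interior of one of the cones forming $\cF^-_I$, and this intersection contains a point of $\cF^+_I$. By Lemma \ref{red}, $\cF^+_I=\cF^-_I$. Now \eqref{halves} shows that $\cF^+_I$ is dense.
\end{proof}

The gradings in the next proposition are known. For $X_7$ the grading is the mutation invariant radical vector of Seven \cite{Se}. For closed surfaces it underlies \cite{Lad} and the half-space in \cite{Y20}, and for orbifolds compare \cite{Y23}.

\begin{proposition}\label{closed}
Every matrix of closed type has a bounded positive grading.
\end{proposition}

\begin{proof}
By Lemma \ref{rescale}, it suffices to treat one matrix for each mutation class of diagrams.

First, consider $X_7$ \cite{DO}. Let $Q_1$ and $Q_2$ be the quivers with vertices $0,a_i,b_i$ $(i=1,2,3)$ and arrows
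\[
Q_1:\quad0\to a_i\rightrightarrows b_i\to0,\qquad\qquad Q_2:\quad a_i\to0\to b_i,\quad a_i\to b_i,\quad b_i\to a_j\ \ (j\ne i).
\]
Here $Q_1=X_7$. Mutation at $0$ interchanges $Q_1$ and $Q_2$. Mutating $Q_1$ at $a_i$ or $b_i$ gives $Q_1$ with $a_i$ and $b_i$ interchanged. Mutating $Q_2$ at $a_1$ gives a copy of $Q_2$ in which the roles of
\[
(0;\,a_1,b_1;\,a_2,b_2;\,a_3,b_3)\quad\text{are played by}\quad(b_1;\,0,a_1;\,b_2,a_3;\,b_3,a_2).
\]
The other mutations of $Q_2$ follow by symmetry, since interchanging all $a_i$ with $b_i$ reverses its arrows. So every quiver in the mutation class is isomorphic to $Q_1$ or $Q_2$.

Give weight $2$ to the vertex $0$ of $Q_1$, and weight $1$ to all other vertices of $Q_1$ and to all vertices of $Q_2$. In both quivers, the two sums in \eqref{grading} equal $3$ for $k=0$ and $2$ for $k\ne0$. Thus \eqref{grading} holds.

Second, consider an orbifold with empty boundary and one puncture, with $n\ge3$. Its triangulations have no self-folded triangles. We count a pending arc as a single side of the triangle containing it. Then an ordinary arc is a side of two triangles, and a pending arc is a side of one. Put $\rho_j=1$ if the arc $j$ is ordinary and $\rho_j=2$ if it is pending. Let $\varepsilon_{ij}$ be the number of triangles in which $j$ follows $i$ clockwise, minus the number in which $i$ follows $j$. The matrix $b_{ij}=\varepsilon_{ij}\rho_j$ has the diagram of the triangulation, and flips correspond to its mutations \cite{FeST3}.

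Two triangles can give cancelling contributions to $\varepsilon_{ij}$ only at a puncture of valency two. Here the only puncture has valency at least $n\ge3$. So each triangle with side $k$ contributes $\rho_k$ to both $\sum_i[b_{ik}]_+$ and $\sum_i[-b_{ik}]_+$, and both sums equal $2$. Hence $w^t=(1,\dots,1)$ satisfies \eqref{grading}.
\end{proof}

\begin{corollary}\label{x67}
In type $X_6$ the $g$-vector fan is dense. For the quiver $X_7=Q_1$ its closure is the half-space
\[
2\theta_0+\sum_{i=1}^3(\theta_{a_i}+\theta_{b_i})\ge0.
\]
\end{corollary}

\begin{proof}
The quiver $X_6$ is obtained from $Q_1$ by deleting $a_3$. Apply Theorem \ref{graded} and Proposition \ref{closed}.
\end{proof}

\subsection{Tubular types and their foldings}

We call a skew-symmetric matrix \emph{tubular} if it is of type $D_4^{(1,1)}$, $E_6^{(1,1)}$, $E_7^{(1,1)}$ or $E_8^{(1,1)}$. We show that its limit cone is at most two-dimensional.

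Let $\bX$ be a weighted projective line over $\mathbb{C}$ with weights $(2,2,2,2)$, $(3,3,3)$, $(4,4,2)$ or $(6,3,2)$, respectively, and let $p$ be their least common multiple. Put $\cD=\cD^b(\coh\bX)$ and $V=K_0(\coh\bX)\otimes_{\bZ}\bR$, and fix a norm on $V$. Facts (a)--(c) below are from \cite{GL,LM}; see also \cite[Section 2]{BG}.
\begin{itemize}
\item[(a)] The category $\coh\bX$ is hereditary, and $\Ext^1(Y,Z)$ is dual to $\Hom(Z,\tau Y)$. An indecomposable sheaf $Y$ has a slope $\deg Y/\rk Y\in\bQ\cup\{\infty\}$, which is preserved by $\tau$. For indecomposable $Y,Z$ with $\slope Y>\slope Z$, we have $\Hom(Y,Z)=0$.
\item[(b)] For the Euler form $\chi$, the quadratic form $\chi(y,y)$ on $V$ is positive semidefinite. Its radical $R$ is fixed pointwise by $\tau$, and $(\rk,\deg):R\to\bR^2$ is bijective. For $h\in R$ and $y\in V$,
\[
p\,\chi(h,y)=-p\,\chi(y,h)=\rk h\,\deg y-\deg h\,\rk y.
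\]
An indecomposable rigid sheaf $Y$ satisfies $\chi(Y,Y)=1$.
\item[(c)] For $k\in\bZ$, the sheaf $U(k)=\bigoplus_{0\le\vec x\le\vec c}\mathcal{O}(\vec x+k\vec c)$ is tilting, and its summands have slopes in $[kp,(k+1)p]$. Its endomorphism algebra has global dimension two.
\item[(d)] \cite{BKL}, \cite[Theorem 1.1]{BG} The category $\cC_\bX=\cD/\tau^{-1}[1]$ is a $2$-Calabi--Yau triangulated category with a cluster structure. Its cluster tilting objects are the tilting sheaves, and their exchange graph is connected. Their quivers form the mutation class of the corresponding tubular type.
\end{itemize}

Let $U$ be a tilting sheaf. The \emph{index} of a rigid object $Y$ is $\ind_UY=[U']-[U'']\in K_0(\add U)$, where $U''\to U'\to Y\to U''[1]$ is a triangle in $\cC_\bX$ with $U',U''\in\add U$. We identify $K_0(\add U)\otimes_{\bZ}\bR$ with $V$.

Let $\tilde B$ be a tubular $N\times N$ matrix. Its mutation class is stable under change of sign, because the quiver of $U(0)$ is isomorphic to its opposite. By (d), tilting sheaves $U^t=\bigoplus_iU^t_i$ can be attached to the vertices of the tree of $\tilde B$, compatibly with mutation, and every tilting sheaf occurs. By \cite[Section 3]{DK}, the indices $\ind_{U^s}Y$ transform according to \eqref{mut}. Hence $g^s_{i;t}=\ind_{U^s}U^t_i$.

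\begin{lemma}\label{index}
Let $Y$ be an indecomposable rigid sheaf. If $\slope Y>(k+1)p$, then $\ind_{U(k)}Y=[Y]$. If $\slope Y<kp$, then $\ind_{U(k)}Y=-[\tau^{-1}Y]$.
\end{lemma}

\begin{proof}
Put $U=U(k)$. Let $Y'=Y$ in the first case and $Y'=\tau^{-1}Y[1]$ in the second, so that $Y'\simeq Y$ in $\cC_\bX$. In both cases, (a) gives
\[
\Hom_\cD(U,Y'[i])=0\quad(i\ne0),\qquad\Hom_\cD(Y',U[i])=0\quad(i\ge2).
\]
So $Y'$ corresponds to a module over $\End(U)$ of projective dimension at most one. Its projective resolution gives a triangle $U''\to U'\to Y'\to U''[1]$ in $\cD$, and hence in $\cC_\bX$. Thus $\ind_UY=[Y']$.
\end{proof}

\begin{proposition}\label{tubular}
Let $\tilde B$ be a tubular $N\times N$ matrix and $I\subseteq[N]$. Then $\cL(\tilde B_I)$ is contained in a finite union of linear subspaces of dimension at most two. If $I\ne[N]$, the subspaces can be chosen of dimension at most one.
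\end{proposition}

\begin{proof}
By (b), the class of an indecomposable rigid sheaf can be written as $[Y]=h+u$, with $h\in R$ and with $u$ bounded independently of $Y$. If $I=[N]$, put $R'=R$.

If $I\ne[N]$, choose $j\notin I$, and put $Z=U^{t_0}_j$ and $R'=\{h\in R\mid\chi(h,Z)=0\}$. By (b), $R'$ is a line. Suppose that $Y\oplus Z$ is rigid. There are three cases.
\begin{itemize}
\item If $\slope Y>\slope Z$, then $\chi(Y,Z)=0$, so $\chi(h,Z)=-\chi(u,Z)$.
\item If $\slope Y<\slope Z$, then $\chi(Z,Y)=0$, so $\chi(h,Z)=\chi(Z,u)$.
\item If the slopes are equal, then $p\,\chi(h,Z)=\deg u\,\rk Z-\rk u\,\deg Z$.
\end{itemize}
In each case $\chi(h,Z)$ is bounded.

Thus, whether or not $I=[N]$, the classes of all summands of all $U^t$ with $t\in\bT^{t_0}_I$ lie within a bounded distance of $R'$. So do the classes $-[\tau^{-1}U^t_i]$, because $\tau$ fixes $R'$.

For $k=0,2,\dots,2N$, choose a vertex $s_k$ with $U^{s_k}=U(k)$. The $N+1$ intervals $[kp,(k+1)p]$ are disjoint. So for each $t\in\bT^{t_0}_I$, one of them contains no slope of a summand of $U^t$. For this $k$, Lemma \ref{index} gives
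\[
\dist(\theta^{s_k},R')\le c\,m(\theta)\qquad(\theta\in C^+_t),
\]
with $c$ independent of $t$. Let $H\subseteq\bR^N$ be the union of the images of $R'$ under the changes of chart from $s_k$ to $t_0$. These $N+1$ maps are Lipschitz and piecewise linear. So $H$ is contained in a finite union $H'$ of subspaces of dimension at most $\dim R'$, and $\dist(\theta^{t_0},H')\le c'm(\theta)$ for all such $t$ and $\theta$.

Every $\eta\in\cF(\tilde B_I)$ has the form $\pi_I\theta$ with $\theta\in C^+_t$, $t\in\bT^{t_0}_I$ and $m(\theta)=m(\eta)$; it suffices to extend $\eta^t$ by zeros. Hence $\cL(\tilde B_I)$ is contained in the closed set $\pi_I(H')$.
\end{proof}

We recall unfoldings from \cite{FeST2}. Let $\tilde B=(\tilde b_{ac})$ be skew-symmetric, with index set $\Sigma_1\sqcup\dots\sqcup\Sigma_n$. Consider the following conditions, for all $i$ and $k$:
\begin{itemize}
\item each column of the block $\Sigma_i\times\Sigma_k$ of $\tilde B$ has sum $b_{ik}$;
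\item this block is non-negative if $b_{ik}\ge0$.
\end{itemize}
They force the diagonal blocks to vanish, so the mutations at the elements of $\Sigma_k$ commute. One calls $\tilde B$ an \emph{unfolding} of $B$ if the conditions hold, and continue to hold after any sequence of mutations of $B$, where the mutation at $k$ is accompanied by the mutations of $\tilde B$ at all elements of $\Sigma_k$.

By \cite[Table 6.3]{FeST2}, each of $G_2^{(*,+)}$, $G_2^{(*,*)}$, $F_4^{(*,+)}$ and $F_4^{(*,*)}$ is the diagram of a matrix with a tubular unfolding. These matrices have size $4$ or $6$. A tubular matrix is an unfolding of itself.

\begin{theorem}\label{folded}
Let $B$ be connected and mutation-finite with $n\ge4$. If $B$ has a tubular unfolding, then $\cF(B)$ is dense.
\end{theorem}

\begin{proof}
Let $\tilde B$ be such an unfolding. Define an injective linear map $\iota$ by $\iota(\theta)_a=\theta_i/|\Sigma_i|$ for $a\in\Sigma_i$. All entries of the block $\Sigma_i\times\Sigma_k$ have the weak sign of $b_{ik}$. By skew-symmetry, each of its rows has sum
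\[
-b_{ki}=b_{ik}|\Sigma_k|/|\Sigma_i|.
\]
It follows that $\iota$ intertwines the rule \eqref{mut} for $B$ at $k$ with the composite of the rules for $\tilde B$ at the elements of $\Sigma_k$. Also, $\iota$ preserves non-negativity and the sum of the coordinates. So $\iota$ maps $\cF(B)$ into $\cF(\tilde B)$ and preserves mass, and hence it maps $\cL(B)$ into $\cL(\tilde B)$.

The same applies to each $B^s_I$ and the corresponding principal submatrix of the unfolding of $B^s$. By Proposition \ref{tubular}, $\cL(B^s_I)$ lies in a finite union of subspaces of dimension at most two, and of dimension at most one if $I\ne[n]$. For $|I|\ge3$, these subspaces have codimension at least two, since $n\ge4$.

We now prove by induction on $|I|$ that every $\cF(B^s_I)$ is dense. For $|I|\le2$, each component of $B^s_I$ is of finite or affine type by Theorem \ref{class}, so Theorem \ref{known}(1) applies. For $|I|\ge3$, the complement of the above subspaces is connected and dense, and it meets the positive orthant. By Corollary \ref{clopen}, it is contained in $\overline{\cF(B^s_I)}$.
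\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
(1) By Theorem \ref{limit}(2), it is enough to show that $\cF(B)$ is dense. If $n\le2$, then $B$ is of finite or affine type. If $n\ge3$, we go through Theorem \ref{class}; by Lemma \ref{rescale}, we may choose the matrix for each diagram. Finite, affine and orbifold types are covered by Theorem \ref{known}(1) and (2), because $B$ is not of closed type. Type $X_6$ is Corollary \ref{x67}, and type $X_7$ is excluded. The seven remaining types are covered by Theorem \ref{folded}.

(2) By Proposition \ref{closed}, $B$ and $-B$ have a common bounded positive grading. Put $w=w^{t_0}$. Theorem \ref{graded}(2) gives the two closures. A generic vector $\theta$ of the half-space satisfies $w\cdot\theta>0$, so it lies in neither $\cL(B)$ nor $\cL(-B)$. By Theorem \ref{graded}(1), we can apply Theorem \ref{limit}(1) to $B$ and to $-B$.

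(3) Here $B$ is mutation-infinite or wild of rank two. In both cases $|b^s_{ij}b^s_{ji}|\ge5$ for some $s,i,j$, and Lemma \ref{basic}(1) applies.
\end{proof}

\begin{corollary}\label{equiv}
For a skew-symmetrizable matrix $B$, the following are equivalent:
\begin{itemize}
\item[(1)] $\cF(B)$ is dense;
\item[(2)] the complement of $\cF(B)$ has measure zero;
\item[(3)] every generic vector lies in the interior of a $g$-vector cone;
\item[(4)] every connected component of $B$ is mutation-finite, and none is wild of rank two or of closed type.
\end{itemize}
If these conditions hold and $B$ is not of finite type, then the complement of $\cF(B)$ has Hausdorff dimension $n-1$.
\end{corollary}

\begin{proof}
The fan of $B$ is the product of the fans of its components. So Theorem \ref{main} gives (1)$\Rightarrow$(4)$\Rightarrow$(3). The non-generic vectors form a countable union of hyperplanes, which gives (3)$\Rightarrow$(2)$\Rightarrow$(1) and the upper bound on the dimension.

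If $B$ is not of finite type, then $|b^s_{ij}b^s_{ji}|\ge4$ for some $s,i,j$ \cite[Theorem 1.8]{FZ03}. The fan of $B^s_{\{i,j\}}$ then misses an open ray. By Theorem \ref{facts}(5), the preimage of this ray misses $\cF^+$. In the chart $s$ this preimage is half of a hyperplane, and changes of chart are bi-Lipschitz.
\end{proof}

\section{Representation theory}\label{secrep}

\subsection{Jacobian algebras and $g$-vector cones}

Let $Q$ be a quiver without loops and $2$-cycles, with exchange matrix $B$. Let $W$ be a non-degenerate potential such that $J=J(Q,W)$ is finite dimensional. The $g$-vectors of the indecomposable summands of a basic $\tau$-tilting pair span an $n$-dimensional cone in $K_0(\proj J)\otimes_{\bZ}\bR\simeq\bR^n$. We need the following facts.

\begin{theorem}\label{cat}
\begin{itemize}
\item[(1)] \cite[Theorems 4.2 and 4.3, Corollary 4.4]{Y20} The cones of the pairs obtained from $(J,0)$ by mutations are the $g$-vector cones of $B$. The cones of the pairs obtained from $(0,J)$ are the negatives of the $g$-vector cones of $-B$.
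\item[(2)] \cite[Corollary 6.7]{DIJ} The cones of non-isomorphic basic $\tau$-tilting pairs have disjoint interiors.
\item[(3)] \cite[Proposition 3.15]{BST} The interior of each such cone is a chamber. In particular, it meets no wall.
\item[(4)] \cite[Theorem 4.1]{AIR}, see also \cite[Theorem 4.2]{Y20}. The basic $\tau$-tilting pairs of $J$ correspond bijectively to the basic cluster tilting objects of the cluster category of $(Q,W)$, compatibly with mutations.
\end{itemize}
\end{theorem}

In (1), the sign of $B$ is chosen as in \cite{Y20}. The choice is immaterial below, since the three cases of Theorem \ref{main} are stable under $B\mapsto-B$.

\subsection{Proofs of Theorem \ref{jac} and Corollary \ref{connect}}

\begin{proof}[Proof of Theorem \ref{jac}]
The matrix $B$ falls under Theorem \ref{main}(1) or (2). In case (1), every generic vector is interior to some $C^+_t$. In case (2), a generic vector $\theta$ is interior to some $C^+_t$ if $w\cdot\theta>0$, and to some $C^-_t$ if $w\cdot\theta<0$. So the first assertion follows from Theorem \ref{cat}(1). By Theorem \ref{cat}(3), the closure of the union of the walls contains no generic vector, and therefore has measure zero.
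\end{proof}

\begin{proof}[Proof of Corollary \ref{connect}]
The cone of any basic $\tau$-tilting pair has a generic interior point. By Theorem \ref{jac} and Theorem \ref{cat}(2), the pair is obtained from $(J,0)$ or $(0,J)$ by mutations. If $Q$ is not of closed type, the same argument with Theorem \ref{main}(1) shows that it is obtained from $(J,0)$. If $Q$ is of closed type, the cones of the two families lie in opposite half-spaces, so the families are disjoint. The assertion on cluster tilting objects follows from Theorem \ref{cat}(4).
\end{proof}

\end{document}
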